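\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\re}{{\bf R}}
\newcommand{\Yc}{{\cal Y}}
\newcommand{\Uc}{{\cal U}}
\newcommand{\Oc}{{\cal O}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\large A SHORT PROOF OF EXISTENCE AND UNIQUENESS\\
FOR THE POLYMER FILTRATION LAW}\\
\ \\
Claude. Autonomous unpublished manuscript
\end{center}

{\small{\bf Abstract.} We give a short proof of the theorem of Bourgeat,
Gipouloux and Maru\v{s}i\'{c}-Paloka that the nonlinear Darcy law for a Carreau
or power-law fluid determines a unique pressure in $W^{1,r'}$. We minimize one
convex energy and insert two test fields in its Euler equation. The first yields
the pressure and the second yields the filtration law. Neither coercivity nor
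continuity of the permeability function is needed. We also treat a positive
viscosity at infinite shear, which the original statement allows but the original
proof does not cover. In that case the $W^{1,r'}$ assertion is equivalent to the
same assertion for a linear Darcy law. It holds in $C^1$ domains and in convex
domains, and it can fail at a re-entrant corner.}

\section{Introduction}

A polymer becomes less viscous when it is sheared. Two usual models of this
effect express the viscosity through the rate of strain
$E=e(u)=\frac12(\nabla u+\nabla u^t)$. They are the power law
\begin{equation}
\eta(E)=\mu|E|^{r-2},\qquad \mu>0,\label{power}
\end{equation}
and the Carreau law
\begin{equation}
\eta(E)=(\eta_0-\eta_\infty)(1+\lambda|E|^2)^{r/2-1}+\eta_\infty,
\qquad \eta_0>\eta_\infty\ge0,\quad\lambda>0.\label{carreau}
\end{equation}
In both, $1<r<2$, and we write $r'=r/(r-1)$.

By homogenizing the flow of such fluids in a periodic porous medium, Bourgeat and
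Mikeli\'{c} \cite{BM} obtained a system that couples the position $x\in\Omega$ in
the medium with the position $y\in\Yc$ in the fluid part of the cell. Bourgeat,
Gipouloux and Maru\v{s}i\'{c}-Paloka \cite{BGM} separated the two variables. For
a constant force $\xi\in\re^n$ they considered the auxiliary problem
\begin{equation}
\begin{aligned}
&-\dv\{\eta(e(w_\xi))\,e(w_\xi)\}+\nabla\pi_\xi=\xi,\qquad
\dv w_\xi=0\quad\text{in }\Yc,\\
&w_\xi=0\ \text{ on the pore wall }S,\qquad (w_\xi,\pi_\xi)\ \text{periodic},
\end{aligned}\label{aux}
\end{equation}
and the permeability function
$$\Uc(\xi)=\int_\Yc w_\xi\,dy .$$
The pressure then obeys the macroscopic problem
\begin{equation}
\dv\Uc(f-\nabla p^0)=0\ \text{ in }\Omega,\qquad
{\bf n}\cdot\Uc(f-\nabla p^0)=0\ \text{ on }\partial\Omega.\label{macro}
\end{equation}
Their main theorem says that, for every $f\in L^{r'}(\Omega)^n$, problem
(\ref{macro}) has a solution $p^0\in W^{1,r'}(\Omega)$, unique up to a constant.
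This is Theorem~1 of \cite{BGM} for the Carreau law and Theorem~4 for the power
law.

The proof in \cite{BGM} applies the Browder--Minty theorem to (\ref{macro}). Its
main step is the coercivity of $\Uc$. For the Carreau law this is obtained by
rescaling (\ref{aux}) as $|\xi|\to\infty$, extracting a weak limit, identifying it
as a power-law flow by Minty's lemma, and using lower semicontinuity. The closest
recent work is that of Douanla, Fotso Tachago and Woukeng \cite{DFW}, on Orlicz
growth with slip at the wall. They construct a linear right inverse of the cell
average (Lemma~4.15 there) and identify the homogenized velocity with a cell
solution. They also prove that the permeability function is continuous and
strictly monotone with two-sided growth bounds, and that the macroscopic problem
is well posed in the energy space.

We solve for the velocity instead of the pressure. The energy of the velocity is
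coercive by its very form, and a right inverse of the cell average turns its Euler
equation directly into (\ref{macro}). Existence then uses nothing about $\Uc$
except its definition. No limit problem, quantitative monotonicity inequality or
theorem on monotone operators is involved. The whole argument is in
section~\ref{secproof}.

The ingredients are not new. The constrained space of two-scale velocities, with
the pressure as a multiplier, is classical for the coupled problem; see
\cite{BM} and the chapters by Allaire and Mikeli\'{c} in \cite{Ho}. Cell fields
with prescribed mean appear in \cite{Al} and \cite{DFW}, and the dissipation
potential of the filtration law appears in \cite{OGAB}. Uniqueness comes from
strict monotonicity, as in \cite{BGM}. Our point is that these ingredients
suffice, so that the analysis of $\Uc$ can be omitted.

When $\eta_\infty>0$ the function $\Uc$ grows at most linearly (see
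(\ref{upper}) below). The bound $\Uc(\xi)\cdot\xi\ge c|\xi|^{r'}$ of
\cite[Lemma~3]{BGM} is then false, and the energy only controls the pressure in
$H^1$. In section~\ref{secreg} we recover the exponent $r'$ by comparison with a
linear law, in the spirit of linearization at infinity \cite{CE}.

\section{Statement of the main result}

The geometric hypotheses are left implicit in \cite{BGM}, and we take the usual
ones. The domain $\Omega\subset\re^n$, $n\ge2$, is bounded, connected and
Lipschitz. The pore space $\Oc\subset\re^n$ is open, connected, Lipschitz and
${\bf Z}^n$-periodic, and its complement has positive measure. We put
$\Yc=\Oc\,\cap\,]0,1[^n$ and $S=\partial\Oc\cap[0,1]^n$.

Let $s$ be the growth exponent of the energy,
$$s=\begin{cases}
r&\text{for (\ref{power}), and for (\ref{carreau}) with }\eta_\infty=0,\\
2&\text{for (\ref{carreau}) with }\eta_\infty>0,
\end{cases}$$
let $s'=s/(s-1)$, and let
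$$Z=\Big\{z\in L^s(\Omega)^n\;;\;\int_\Omega z\cdot\nabla q=0
\ \text{ for all }q\in W^{1,s'}(\Omega)\Big\}.$$
A (weak) solution of (\ref{macro}) is a function $p^0\in W^{1,s'}(\Omega)$ such
that $\Uc(f-\nabla p^0)\in Z$.

\begin{tm}\label{main}
Let the viscosity be given by (\ref{power}) or (\ref{carreau}), and let
$f\in L^{s'}(\Omega)^n$. Then (\ref{macro}) has a solution
$p^0\in W^{1,s'}(\Omega)$, and any two solutions differ by a constant.
\end{tm}

For $s=r$ this is exactly the theorem of \cite{BGM}. For $\eta_\infty>0$ it gives
existence and uniqueness in the larger space $H^1(\Omega)$, and the next result
supplies the rest.

\begin{tm}\label{reg}
Let $\eta_\infty>0$. Suppose that $\Omega$ is of class $C^1$, or that $\Omega$ is
convex, or that $r\ge3/2$. If $f\in L^{r'}(\Omega)^n$, then
$p^0\in W^{1,r'}(\Omega)$.
\end{tm}

Some hypothesis of this kind is necessary: example~\ref{corner} shows that the
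conclusion can fail in a Lipschitz domain.

\section{The coupled homogenized problem}

\subsection{The auxiliary problem}

We first fix the weak form of (\ref{aux}). Let
$$W=\{\phi\in W^{1,s}(\Yc)^n\;;\;\phi\text{ periodic},\ \dv\phi=0,\
\phi=0\text{ on }S\},\qquad \av{\phi}=\int_\Yc\phi\,dy .$$
By the Poincar\'{e}--Korn inequality, $|\phi|_W=|e(\phi)|_{L^s(\Yc)}$ is
equivalent on $W$ to the $W^{1,s}$ norm. The space $W$ is separable and reflexive.

Write $\sigma(E)=\eta(E)E$, with $\sigma(0)=0$, and $|\sigma(E)|=m(|E|)$. The
function $m$ is continuous and strictly increasing; for the Carreau law this is
because
$$\frac{d}{dt}\big[t(1+\lambda t^2)^{r/2-1}\big]
=(1+\lambda t^2)^{r/2-2}\big(1+(r-1)\lambda t^2\big)>0 .$$
Moreover $m(t)/t^{s-1}$ has a finite positive limit as $t\to\infty$. Hence
$\sigma$ is the gradient of the strictly convex function
$F(E)=\int_0^{|E|}m(t)\,dt$, and
\begin{equation}
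c|E|^s-C\le F(E)\le\sigma(E)\cdot E,\qquad
|\sigma(E)|\le C(1+|E|^{s-1}).\label{growth}
\end{equation}
For $w,\phi\in W$ put
$$J(w)=\int_\Yc F(e(w))\,dy,\qquad
a(w,\phi)=J'(w)\phi=\int_\Yc\sigma(e(w))\cdot e(\phi)\,dy .$$
Problem (\ref{aux}) means that $w_\xi\in W$ and
\begin{equation}
a(w_\xi,\phi)=\xi\cdot\av{\phi}\qquad\text{for all }\phi\in W.\label{cell}
\end{equation}
This is the Euler equation of the continuous, coercive, strictly convex functional
$J(w)-\xi\cdot\av{w}$. It therefore has exactly one solution, and
$\Uc(\xi)=\av{w_\xi}$. The choice $\phi=w_\xi$ and (\ref{growth}) give
\begin{equation}
|\Uc(\xi)|\le C|w_\xi|_W\le C(1+|\xi|)^{s'-1}.\label{upper}
\end{equation}
Thus it is no restriction to require $\Uc(f-\nabla p^0)\in L^s$ in the definition
of a solution.

Connectedness of the pores is used only in the following standard fact.

\begin{lm}\label{lift}
There is a linear map $\Lambda:\re^n\to W$ such that $\av{\Lambda\xi}=\xi$.
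\end{lm}

\noindent{\bf Proof.} Take a smooth path $\gamma:[0,1]\to\Oc$ with
$\gamma(1)=\gamma(0)+{\bf e}_i$, and a mollifier $\chi$ whose radius is less than
the distance from the path to $\partial\Oc$. Set
$$(\Lambda{\bf e}_i)(y)=\sum_{k\in{\bf Z}^n}\int_0^1
\chi(y+k-\gamma(t))\,\gamma'(t)\,dt .$$
This field is smooth, periodic and supported in $\Oc$. Its integral over $\Yc$ is
$\int_0^1\gamma'={\bf e}_i$, and its divergence is
$\sum_k[\chi(y+k-\gamma(0))-\chi(y+k-\gamma(1))]=0$. $\;\clubsuit$

\subsection{Proof of the existence theorem}\label{secproof}

{\bf Proof of theorem \ref{main}.} {\em Existence.} The set
$$V=\{u\in L^s(\Omega;W)\;;\;\av{u}\in Z\}$$
is a closed subspace of a reflexive space. By (\ref{growth}), the convex functional
$$u\mapsto\int_\Omega\big[J(u)-f\cdot\av{u}\big]\,dx$$
is continuous, G\^{a}teaux differentiable and coercive on $V$. So it has a
minimizer $u$, and
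\begin{equation}
\int_\Omega a(u,\psi)\,dx=\int_\Omega f\cdot\av{\psi}\,dx
\qquad\text{for all }\psi\in V.\label{euler}
\end{equation}
Define the drag force $g(x)\in\re^n$ by
\begin{equation}
g(x)\cdot\xi=a(u(x),\Lambda\xi),\qquad\xi\in\re^n.\label{drag}
\end{equation}
By (\ref{growth}), $|g|\le C(1+|u|_W^{s-1})$, so $g\in L^{s'}(\Omega)^n$. We make
two choices of $\psi$.

First take $\psi=\Lambda z$ with $z\in Z$. Then (\ref{euler}) reads
$\int_\Omega(f-g)\cdot z=0$. By Poincar\'{e}'s inequality,
$\nabla W^{1,s'}(\Omega)$ is a closed subspace of $L^{s'}(\Omega)^n$, and $Z$ is by
definition its annihilator. The Hahn--Banach theorem gives
$$g=f-\nabla p^0\qquad\text{for some }p^0\in W^{1,s'}(\Omega).$$

Next take $\psi=\theta(x)\,(\phi-\Lambda\av{\phi})$ with
$\theta\in L^\infty(\Omega)$ and $\phi\in W$. It belongs to $V$ because
$\av{\psi}=0$. As $\theta$ is arbitrary, (\ref{euler}) gives
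$$a(u(x),\phi)=g(x)\cdot\av{\phi}\qquad\text{for a.e. }x\in\Omega.$$
Since $W$ is separable, one null set serves for all $\phi$. This is (\ref{cell}),
so $u(x)=w_{g(x)}$ almost everywhere. Hence
$$\Uc(f-\nabla p^0)=\av{u}\in Z ,$$
and $p^0$ is a solution.

\medskip\noindent{\em Uniqueness.} For $\xi,\tau\in\re^n$, equation (\ref{cell})
gives
$$[\Uc(\xi)-\Uc(\tau)]\cdot(\xi-\tau)=[J'(w_\xi)-J'(w_\tau)](w_\xi-w_\tau).$$
As $J$ is strictly convex, this is positive unless $w_\xi=w_\tau$. In that case
(\ref{cell}) with $\phi=\Lambda(\xi-\tau)$ gives $\xi=\tau$. If $p$ and $q$ are two
solutions, the definition of $Z$ gives
$$\int_\Omega[\Uc(f-\nabla p)-\Uc(f-\nabla q)]\cdot(\nabla q-\nabla p)\,dx=0 .$$
The integrand is positive wherever $\nabla p\ne\nabla q$, so $p-q$ is constant.
$\;\clubsuit$

\begin{rem}\rm
The relations $u(x)=w_{f(x)-\nabla p^0(x)}$ and $\av{u}\in Z$ are the weak form of
the coupled problem of \cite{BM}. The proof thus solves that problem and separates
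its scales at the same time.
\end{rem}

\begin{rem}\rm
We do not revisit the Taylor expansion of $\Uc$, which is a separate result of
\cite{BGM}. Unique solvability for its cubic truncation ${\cal V}$
\cite[Theorem~2]{BGM} also follows by minimization. Indeed ${\cal V}=\nabla P$ with
$$P(\xi)=\frac{\eta_0}{2}\int_\Yc\Big|\sum_i\xi_i\nabla w^i\Big|^2
+\frac{(\eta_0-\eta_\infty)\lambda(2-r)}{8}
\int_\Yc\Big|\sum_i\xi_i\,e(w^i)\Big|^4 ,$$
where the $w^i$ are the Stokes cell solutions used there. Testing their equations
with the smooth fields $\Lambda{\bf e}_j$ shows that they are linearly
independent. So $P$ is a strictly convex quartic polynomial with
$P(\xi)\ge c|\xi|^4$, and $\int_\Omega P(f-\nabla q)$ has exactly one critical
point in $W^{1,4}(\Omega)/\re$, its minimizer.
\end{rem}

\section{The Carreau problem with $\eta_\infty>0$}\label{secreg}

\subsection{Study of the permeability function}

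Here $s=2$, and $W$ is a Hilbert space for the product
$(w,\phi)=\eta_\infty\int_\Yc e(w)\cdot e(\phi)$. Let $v^i\in W$ represent the
functional $\phi\mapsto\av{\phi}_i$. By lemma~\ref{lift} the $v^i$ are linearly
independent, so the matrix
$$K_{ij}=(v^i,v^j)=\av{v^i}_j$$
is symmetric and positive definite. It is the Darcy permeability for the constant
viscosity $\eta_\infty$.

\begin{lm}\label{linear}
We have $\Uc(\xi)=K(\xi+R(\xi))$, where $|R(\xi)|^{r'}\le C(1+|\xi|^2)$.
\end{lm}

\noindent{\bf Proof.} Taking $\phi=v^i$ in (\ref{cell}) gives
$$(K\xi-\Uc(\xi))_i=\int_\Yc\big[\sigma(e(w_\xi))-\eta_\infty e(w_\xi)\big]
\cdot e(v^i)\,dy .$$
By (\ref{carreau}), $|\sigma(E)-\eta_\infty E|\le C|E|^{r-1}$. H\"{o}lder's
inequality and (\ref{upper}) then give
$|R(\xi)|\le C|w_\xi|_W^{r-1}\le C(1+|\xi|)^{r-1}$. Finally, $(r-1)r'=r<2$.
$\;\clubsuit$

\subsection{Integrability of the pressure}

We use the $L^{r'}$ Helmholtz decomposition in the following form. Let $D$ be a
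bounded Lipschitz domain. If $D$ is $C^1$ or $r'\le3$ \cite{FMM}, or if $D$ is
convex \cite[Theorem~1.3]{GS}, then:
\begin{itemize}
\item[(H)] For every $h\in L^{r'}(D)^n$, the solution $q\in H^1(D)/\re$ of the
linear Neumann problem
$$\int_D(h-\nabla q)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in H^1(D)$$
belongs to $W^{1,r'}(D)$.
\end{itemize}
From now on $D=K^{-1/2}\Omega$, which is $C^1$ or convex whenever $\Omega$ is.
Substituting $x=K^{1/2}x'$, and multiplying vector fields by $K^{1/2}$, we see that
(H) for this $D$ is the same as the implication
\begin{equation}
h\in L^{r'}(\Omega)^n,\quad q\in H^1(\Omega),\quad K(h-\nabla q)\in Z
\quad\Longrightarrow\quad q\in W^{1,r'}(\Omega).\label{darcy}
\end{equation}

\noindent{\bf Proof of theorem \ref{reg}.} Since $f-\nabla p^0\in L^2(\Omega)^n$,
lemma~\ref{linear} shows that $h=f+R(f-\nabla p^0)$ belongs to $L^{r'}(\Omega)^n$
and that $K(h-\nabla p^0)=\Uc(f-\nabla p^0)\in Z$. Now apply (\ref{darcy}).
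$\;\clubsuit$

\subsection{The role of the boundary}

Both theorems are now proved. We add that the linear property (H) cannot be
avoided, because it follows in turn from the nonlinear statement.

\begin{prop}\label{converse}
Let $\eta_\infty>0$ and let $\Omega$ be Lipschitz. If (\ref{macro}) has a solution
in $W^{1,r'}(\Omega)$ for every $f\in L^{r'}(\Omega)^n$, then {\rm(H)} holds in
$D=K^{-1/2}\Omega$.
\end{prop}

\noindent{\bf Proof.} Let $h$ and $q$ satisfy the hypotheses of (\ref{darcy}), and
put $v=K(h-\nabla q)$. Let $u$ minimize $\int_\Omega J(u)$ on the closed affine set
$\{u\in L^2(\Omega;W)\,;\,\av{u}=v\}$, which contains $\Lambda v$. Define
$g\in L^2(\Omega)^n$ by (\ref{drag}). The variations
$\theta(\phi-\Lambda\av{\phi})$ are admissible, so $u(x)=w_{g(x)}$ as before, and
$\Uc(g)=v$. By lemma~\ref{linear},
$$f:=g+\nabla q=h-R(g)\in L^{r'}(\Omega)^n .$$
The function $q$ solves (\ref{macro}) for this $f$. Uniqueness in $H^1(\Omega)$ and
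the hypothesis give $q\in W^{1,r'}(\Omega)$. $\;\clubsuit$

\begin{ex}\label{corner}\rm
We use the classical corner singularity. Let $n=2$ and, in polar coordinates,
$$D=\{0<\rho<1,\ 0<\vartheta<3\pi/2\},\qquad
q+iq^*=\rho^{2/3}\exp(2i\vartheta/3).$$
With $\nabla^\perp=(\partial_2,-\partial_1)$, the Cauchy--Riemann equations read
$\nabla q=\nabla^\perp q^*$. The field $h=\nabla^\perp(\rho^2q^*)$ is bounded. The
difference $h-\nabla q=\nabla^\perp((\rho^2-1)q^*)$ is orthogonal to
$\nabla H^1(D)$, because $(\rho^2-1)q^*\in H^1_0(D)$. But
$|\nabla q|=\frac23\rho^{-1/3}$ lies in $L^2(D)$ and not in $L^6(D)$, so (H) fails
for $r'\ge6$. By proposition~\ref{converse}, if $\eta_\infty>0$, $1<r\le6/5$ and
$\Omega=K^{1/2}D$, there is an $f\in L^{r'}(\Omega)^2$ for which (\ref{macro}) has
no solution in $W^{1,r'}(\Omega)$.
\end{ex}

\end{document}
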